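# Creation of Arbitrary Stationary Soliton and Vortex States in Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every stationary state of a harmonically trapped, repulsive Bose-Einstein condensate can be created to any accuracy with two phase-conjugate Raman beams. During the slow part of the transfer the atoms follow the unique ground state of the atom-light system. No symmetry is needed, and small imperfections do not accumulate, however long the sweep lasts. The results are proved for the full Gross-Pitaevskii equation in one to three dimensions, at any interaction strength.

---

Dark solitons and vortices are excited states of a condensate, and this makes them hard to prepare cleanly. Dum, Cirac, Lewenstein and Zoller proposed to reach one soliton, two solitons or a single vortex by sweeping the detuning of a Raman transition [1]. They supported the scheme with a two-mode approximation and with simulations. Their dressed state is protected only by a symmetry. We show below that for a single soliton it always passes through a window of exponential instability.

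Later methods engineer phase and density together [2], design time-dependent traps [3], or use structured Raman beams [4,5]. Closest to the present work are the numerical studies of Braver *et al.* [6]. They obtain vortices with filled cores and dark-bright solitons as lowest dark states of a Λ system; the solitons breathe once the light is off. Raman-dressed ground states with opposite windings in the two components are also known in axially symmetric settings [7]. Bachmann and Schraven have proved an adiabatic theorem at arbitrary interaction strength [8], which applies to ground states only. We know of no adiabatic scheme that provably reaches a general excited state.

Our idea is to turn the excited state $\psi$ into a ground state by pairing it with its complex conjugate. The spinor $(\bar\psi,\psi)/\sqrt2$ has the density and energy of $\psi$, but it carries no net current. Two phase-conjugate beams leave it exactly dark and lock its phase pattern. We approach it along a family of ground states, and then collect all atoms in one level with a short pulse.

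We set $\hbar=m=1$ and work in dimension $d\le3$. Let $h=-\frac12\nabla^2+V$, with $V$ any harmonic trap, and let $g>0$ include the atom number. The target is any normalized finite-energy solution of the Gross-Pitaevskii equation (GPE)

$$(h+g|\psi|^2)\psi=\mu\psi. \tag{1}$$

Such solutions are real analytic and decay rapidly together with their derivatives. The positive ground state is $\psi_0$. For scalars and spinors we define

$$E[\Phi]=\|\Phi\|_\Sigma^2+\frac g2\int|\Phi|^4,\qquad \|\Phi\|_\Sigma^2=\langle\Phi,h\Phi\rangle. \tag{2}$$

We write dist for the distance in $\|\cdot\|_\Sigma$, minimized over a global phase. It controls both the fidelity and the energy left in sound.

The energy space $\Sigma$ embeds compactly in $L^2\cap L^4$. A bounded sequence therefore has a weak limit point, whose energy does not exceed the limiting energy. If the two energies agree, the convergence is strong. We refer to this as compactness.

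The atoms have two levels $|a\rangle,|b\rangle$ with equal scattering lengths, as in [1]. The spinor $\Phi=(\Phi_a,\Phi_b)$ obeys

$$i\dot\Phi=(h+g|\Phi|^2+W)\Phi, \tag{3}$$

which is globally well posed in $\Sigma$ with the usual energy balance [9]. Two blue-detuned beams on two-photon resonance couple the levels to an excited state, with Rabi frequencies $\Omega_a\propto n(\vec r)\sin\theta$ and $\Omega_b\propto-\bar n(\vec r)\cos\theta$. Eliminating that state, and keeping the Stark shifts, gives

$$\Phi^\dagger W\Phi=\kappa\,|n\Phi_a\sin\theta-\bar n\Phi_b\cos\theta|^2. \tag{4}$$

The mode $n$ needs to share only the phase and the zeros of the target. Precisely, we take $n=G\psi$ with $G>0$ continuous, such that $n$ is real analytic, $n$ and all its derivatives are bounded, and $\nabla n/G\in L^2$. The choice $n=\psi$ is always allowed.

For a scalar $f$ we write $\hat f=(\bar f,f)/\sqrt2$. The scheme has three steps.

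(i) A uniform $\pi/2$ pulse takes $(\psi_0,0)$ to $\hat\psi_0$. This is exact, since uniform rotations commute with the light-free evolution.

(ii) With $\theta=\pi/4$, the beams have the mode $n_s=1-s+sn$, and $s=t/T$ runs from $0$ to $s_1\le1$. We call the resulting energy $E_s=E+\langle W_s\rangle$.

(iii) With the mode $n$ and $\kappa=A/\tau$, the angle $\theta(t/\tau)$ turns from $\pi/4$ to $\pi/2$ in a time $\tau$. The ramp is smooth and constant near its ends. The light is then switched off.

We also allow imperfections of size $\eta\geq0$. Step (ii) may start from any normalized state within $\eta$ of $\hat\psi_0$. During (ii) and (iii) we add to the energy a term $\eta P_s$, where

$$P_s[\Phi]=\int\Big(\Phi^\dagger U_s\Phi+\sum_{i,j}c_{ij}|\Phi_i|^2|\Phi_j|^2\Big).$$

Here $c_{ij}$ are real constants, and $U_s(\vec r)$ is any Hermitian matrix that is bounded with all its derivatives in $(\vec r,s)$. This covers stray potentials, detunings, beam errors during the sweep and unequal scattering lengths.

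For a normalized $\phi$, let $\mathcal L[\phi]=h+W+g|\phi|^2-\mu[\phi]$, with $\mu[\phi]$ fixed by $\langle\phi,\mathcal L[\phi]\phi\rangle=0$. Expanding the square shows that every normalized $\Phi$ satisfies

$$E_s[\Phi]-E_s[\phi]=\langle\Phi,\mathcal L[\phi]\Phi\rangle+\frac g2\int(|\Phi|^2-|\phi|^2)^2. \tag{5}$$

The same identity holds for any $W$, and for scalars with $W=0$. We call a zero set *thin* if it contains no hypersurface; in 1D this means that it is empty. Vortex points, lines and rings are thin.

Our main result is the following. *For every solution $\psi$ of (1) and every mode $n$ as above, after multiplying both by a suitable constant phase:*

**(A)** *For each $s_1<1$ there are $\kappa_0,\gamma>0$ such that, for all $\kappa\ge\kappa_0$ and $s\in[0,s_1]$, the energy $E_s$ has a unique normalized minimizer $\phi_s$ up to phase, and*

$$\mathcal L[\phi_s]\ge\gamma\,(1-|\phi_s\rangle\langle\phi_s|). \tag{6}$$

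*If the zero set of $\psi$ is thin, $s_1=1$ is allowed, and then $\phi_1=\hat\psi$ exactly.*

**(B)** *For such $s_1$ and $\kappa$, all $T\ge1$ and all small $\eta$, throughout step (ii)*

$$\mathrm{dist}(\Phi(t),\phi_{t/T})\le C\,(T^{-1}+\eta), \tag{7}$$

*with $C$ independent of $T$ and $\eta$.*

**(C)** *For every $\varepsilon>0$ there are $s_1,\kappa,A,\tau,T_0,\eta_0>0$ such that the final state is within $\varepsilon$ of $(0,\psi)$ for all $T\ge T_0$ and all $\eta\le\eta_0$.*

We begin the proof by choosing the constant phase so that the zero set $Z_s$ of $n_s$ is thin for all $s<1$. If $\psi$ is real up to a phase, we make it imaginary, and $Z_s$ is empty.

Otherwise $\nabla\mathrm{Re}\,n$ and $\nabla\mathrm{Im}\,n$ are linearly independent somewhere. If they were not, then with $j=\mathrm{Im}\,\bar\psi\nabla\psi$ the bounded field $\mathrm{Im}\,\bar n\nabla n=G^2j$ would be a gradient $\nabla S$. Since $\nabla\cdot j=0$, we would get $\int G^2|j|^2=\int j\cdot\nabla S=0$. By analyticity $\psi$ would then be real up to a phase.

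The points where the two gradients are dependent thus form a proper analytic set. Such a set is a countable union of submanifolds of dimension below $d$ [10], so it has $\sigma$-finite area. Any hypersurface inside a level set of $n$ lies in this set. Hence only countably many level sets fail to be thin. We rotate $n$ so that none of the corresponding values is real and negative. Then $Z_s=\{n=1-1/s\}$ is thin for $0<s<1$, and $Z_0$ is empty.

A thin analytic set has codimension at least two, and hence zero capacity [11]. Its complement is connected. Every $f\in\Sigma$ is a limit in $\Sigma$ of functions $\zeta f$, with $0\le\zeta\le1$, that are compactly supported in this complement.

Next we find the lowest-energy state with the phase $\vartheta_s$ of $n_s$. On the set of normalized $f\in\Sigma$ with $\bar n_sf\ge0$, we have $f=\chi e^{i\vartheta_s}$ and

$$E[f]=\int\Big[\tfrac12|\nabla\chi|^2+\big(V+\tfrac12|\nabla\vartheta_s|^2\big)\chi^2+\tfrac g2\chi^4\Big]. \tag{8}$$

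Linear interpolation of $\chi^2$ stays in this set, because the interpolant is a Lipschitz function of its two endpoints. The energy (8) is strictly convex in $\chi^2$ [12]. So it has a unique minimizer $\psi_s=\chi_se^{i\vartheta_s}$.

At $s=1$ this minimizer is the target. Take a competitor $f$, and let $f_p$ have the same phase and the density $(1-p)|\psi|^2+p|f|^2$. Convexity, (1) and (5) give

$$p\,(E[f]-E[\psi])\ge E[f_p]-E[\psi]\ge-\mu\|f_p-\psi\|^2 .$$

The function $|f_p-\psi|^2/p$ is bounded by $|f|^2+|\psi|^2$ and tends to zero wherever $\psi\ne0$. Letting $p\to0$ gives $E[f]\ge E[\psi]$.

Moreover $\psi_s\to\psi$ in $\Sigma$ as $s\to1$. The normalized trial states $(|\psi|-\epsilon)_+e^{i\vartheta_s}$ show that $\limsup E[\psi_s]\le E[\psi]$, on taking $s\to1$ and then $\epsilon\to0$. Every weak limit point $f$ satisfies $\bar nf\ge0$. Compactness and uniqueness give the claim.

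Now fix $s$ with $Z_s$ thin, and let $\mathcal D=\{f\in\Sigma:\mathrm{Im}\,\bar n_sf=0\}$. Varying $\chi_s$ to $|\chi_s+\epsilon\zeta|$, with $\zeta$ compactly supported off $Z_s$, shows that $\chi_s$ solves the Euler-Lagrange equation of (8) there. By the strong maximum principle, $\chi_s>0$ on the connected complement of $Z_s$. Every $\xi\in\mathcal D$ can therefore be written as $\sigma\psi_s$ with $\sigma$ real, and

$$\langle\xi,(h+g\chi_s^2-\mu[\psi_s])\xi\rangle\ge\tfrac12\int\chi_s^2|\nabla\sigma|^2. \tag{9}$$

For $\xi$ compactly supported off $Z_s$, integration by parts gives equality. The general case follows from the cutoffs above and lower semicontinuity. By (5) and (9), the only normalized minimizers of $E$ in $\mathcal D$ are $\pm\psi_s$.

We can now construct the dressed states. We call spinors of the form $\hat f$ *real*. Their scalar products are real, and every spinor equals $\hat f+i\hat\xi$ for unique $f,\xi$. At $\theta=\pi/4$ all terms on the right of (3) preserve reality; this is the reason for using conjugate beams. On real spinors

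$$E_s[\hat f]=E[f]+\kappa\int(\mathrm{Im}\,\bar n_sf)^2, \tag{10}$$

so the light acts as a potential that locks the phase of $f$.

Let $\phi_s$ minimize (10) at unit norm. It satisfies $\mathcal L[\phi_s]\phi_s=0$, and it suffices to check (6) on real spinors. Once (6) holds, (5) shows that $\phi_s$ is the unique minimizer among all spinors.

Take any sequences $\kappa_k\to\infty$ and $s_k\to s$ in $[0,s_1]$, with minimizers $\hat f_k$. Trial states $\chi e^{i\vartheta_{s_k}}$, with $\chi$ compactly supported off $Z_s$, are dark. They give $\limsup E_{s_k}[\hat f_k]\le E[\psi_s]$. By (10), weak limit points of $f_k$ lie in $\mathcal D$. Hence, after a choice of signs,

$$f_k\to\psi_s\ \text{ in }\Sigma,\qquad \mu[\hat f_k]\to\mu[\psi_s]. \tag{11}$$

Suppose no $\kappa_0,\gamma$ existed. Then along such sequences there would be normalized $\hat\xi_k\perp\hat f_k$ with $\langle\hat\xi_k,\mathcal L[\hat f_k]\hat\xi_k\rangle\le1/k$. Their $\Sigma$ norms and light energies are bounded. A weak limit point $\xi$ is thus normalized, lies in $\mathcal D$, and makes the left side of (9) nonpositive. So $\xi=\pm\psi_s$, which contradicts the orthogonality.

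If $Z_1$ is thin, this last argument also applies to the constant sequence $f_k=\psi$ at $s=1$. Since $\hat\psi$ is dark and stationary for every $\kappa$, it is the minimizer for large $\kappa$. This proves (A).

For (B) we use the relative-energy method of [8], adapted to spinors and to the imperfections. The real linearization of the stationary equation is $\mathcal L+2g\phi_s\phi_s^\dagger$, where the last term is a pointwise matrix. By (6) it is positive on $\phi_s^\perp$. The implicit function theorem therefore continues $\phi_s$ smoothly in the domain of $h$, which embeds in $L^\infty$. The continuation keeps a gap, so it remains the minimizer. Thus $s\mapsto\phi_s$ is smooth. Also $\phi_0=\hat\psi_0$, since this state is dark and minimizes $E$.

With primes denoting $d/ds$, define

$$K=|\phi_s'\rangle\langle\phi_s|-|\phi_s\rangle\langle\phi_s'|,\qquad \mathcal E=E_s[\Phi]-E_s[\phi_s],\qquad \mathcal P=P_s[\Phi]-P_s[\phi_s],$$

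and let $\mathcal F=\mathcal E+\eta\mathcal P-T^{-1}\langle\Phi,iK\Phi\rangle$. Let $\partial$ denote the derivative at $\sigma=0$ under $(s,\Phi)\to(s+\sigma,e^{\sigma K}\Phi)$. The equation of motion gives

$$T\dot{\mathcal F}=\partial\mathcal E+\eta\,\partial\mathcal P-T^{-1}\langle\Phi,iK'\Phi\rangle. \tag{12}$$

All terms are phase invariant, so we may write $\Phi=\phi_s+\xi$ with $\langle\phi_s,\Phi\rangle\ge0$. Equations (5) and (6) give $\|\xi\|^2\le2\mathcal E/\gamma$ and $\langle\xi,\mathcal L\xi\rangle\le\mathcal E$. Hence $\|\xi\|_\Sigma^2\le C\mathcal E$. Differentiating (5), and using $K\phi_s=\phi_s'$,

$$\partial\mathcal E=\langle\Phi,M\Phi\rangle+2g\int(|\Phi|^2-|\phi_s|^2)\,\mathrm{Re}\big(\xi^\dagger K\Phi+\phi_s^\dagger K\xi\big),$$

where $M=\mathcal L'+[\mathcal L,K]$. This operator is bounded and Hermitian, and $M\phi_s=(\mathcal L\phi_s)'=0$. So the first term is $O(\|\xi\|^2)$. Since $K$ maps $L^2$ to $L^\infty$, the second is $O(\sqrt{\mathcal E}\,\|\xi\|)$. Thus $|\partial\mathcal E|\le C\mathcal E$.

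For small $\eta$ the interactions stay repulsive, and the total energy changes at a rate $O(1/T)$. So $\Phi$ stays bounded in $\Sigma$. The quantities $\mathcal P$, $\partial\mathcal P$, $\langle iK\rangle$ and $\langle iK'\rangle$ vanish at $\Phi=\phi_s$ and are Lipschitz on bounded sets. They are therefore $O(\sqrt{\mathcal E})$. With $\epsilon=T^{-1}+\eta$ we obtain

$$\mathcal E\le2\mathcal F+C\epsilon^2,\qquad |d\mathcal F/ds|\le C(\mathcal E+\epsilon^2).$$

Initially $\mathcal F=O(\epsilon^2)$. Gronwall's inequality in $s$ gives $\mathcal E=O(\epsilon^2)$, which proves (B).

It remains to analyze the pulse (iii), and we restart the clock at its beginning. First neglect the atomic motion, and solve $i\dot\Xi=W\Xi$ from $\hat\psi$. Writing

$$\Xi=c_1(\bar\psi\cos\theta,\psi\sin\theta)+c_2(-\bar\psi\sin\theta,\psi\cos\theta),$$

with primes now denoting derivatives in $t/\tau$, we find

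$$c_1'=\theta'c_2,\qquad c_2'=-\theta'c_1-iyc_2,\qquad y=A|n|^2. \tag{13}$$

We use the usual adiabatic series $c=\sum_k(a_k,b_k)y^{-k}$. Here $(a_0,b_0)=(1,0)$, $b_{k+1}=i(b_k'+\theta'a_k)$ and $a_{k+1}=\int_0\theta'b_{k+1}$. Truncated at $k=4$, it satisfies the initial condition and solves (13) up to $O(y^{-4})$. By unitarity the remainder is $O(y^{-4})$.

Duhamel's formula gives $|\partial_yc|,|\partial_y^2c|\le1$. A difference quotient with step $y^{-2}$ then shows that the $y$ derivative of the remainder is $O(y^{-2})$. At the end of the pulse, therefore,

$$|c-(1,0)|+y|\partial_yc|\le C/(1+y). \tag{14}$$

Since $|\psi||\nabla c|\le2y|\partial_yc|\,|\nabla n|/G$, dominated convergence gives $\Xi(\tau)\to(0,\psi)$ in $\Sigma$ as $A\to\infty$.

Now restore the motion. Fix $A$, and let $\tau$, $\eta$ and $\|\Phi(0)-\hat\psi\|_\Sigma$ tend to zero. The energy balance reads

$$\frac d{dt}(E+\eta P)[\Phi]=\langle\Phi,i[W,h]\Phi\rangle+O\big(\eta(1+E)/\tau\big). \tag{15}$$

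The same equation with $\eta=0$ holds for $\Xi$. The commutator is a first-order operator with coefficients $O(1/\tau)$, so both states stay bounded in $\Sigma$. The light cancels in $\frac d{dt}\langle\Xi,\Phi\rangle$, which is therefore bounded. Hence $\sup_t\|\Phi-\Xi\|\to0$.

The commutator terms for the two states differ by $\mathrm{Re}\langle\Phi-\Xi,i[W,h](\Phi+\Xi)\rangle=o(1/\tau)$. So the final energies converge as well, and $\Phi(\tau)\to\Xi(\tau)$ in $\Sigma$.

To obtain (C), choose $A$ from (14). Then choose $\tau$ and the tolerances for $\eta$ and for the state entering the pulse. Next take $s_1$ so that $\psi_{s_1}$ is close to $\psi$, and take $\kappa$ from (A) and (11). Finally choose $T_0$ and $\eta_0$ from (7). This completes the proof.

As a first example, consider a stationary chain of any number of dark solitons in 1D, with nodes $z_j$. We can take $n=i\prod_j\tanh[(z-z_j)/a]$ with any width $a$. Only the node positions enter, and the condensate finds the density profile by itself. Because $\psi$ is imaginary, a uniform $\pi/2$ pulse can replace step (iii). In a rotated basis these beams are of the type used for solitons in [5,6]. Statement (C) shows that the bright component and the residual breathing can both be made arbitrarily small.

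In an isotropic 2D trap, consider the vortex $\psi=f(r)e^{i\ell\varphi}$, with $f>0$ for $r>0$. We take $n=(re^{i\varphi})^\ell/(r^2+a^2)^{\ell/2}$. During the sweep, $\ell$ zeros of $n_s$ enter from outside and merge at the center. By (A), the spinor $\hat\psi$ is then the exact ground state, and by (5) it is stable for as long as the light stays on. This holds even when the free vortex is dynamically unstable [13].

For $\ell=1$ we can say explicitly how much light this takes. With $w=\kappa|n|^2$, *the spinor $\hat\psi$ is the unique ground state, for every $g$, whenever*

$$r^2w(r)\ge\min(100\mu^2r^4,\,48). \tag{16}$$

To see this, expand in the modes $(p\,e^{i(k-1)\varphi},q\,e^{i(k+1)\varphi})$, with $p,q$ supported away from $r=0$. The form of $\mathcal L[\hat\psi]$ is a positive multiple of

$$\int\Big[f^2|(p/f)'|^2+f^2|(q/f)'|^2+\frac{(k^2-2k)|p|^2+(k^2+2k)|q|^2}{r^2}+w|p-q|^2\Big]r\,dr .$$

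Only $k=\pm1$ can be negative, and the two cases are equivalent. Take $k=1$, drop the second term and minimize over $q$. The last two terms become $(Y-1)|p|^2/r^2$, where $Y=3r^2w/(3+r^2w)$. Expanding $\int f^2|(p/f)'+\zeta p/(rf)|^2r\,dr\ge0$, we see that it suffices to find a Lipschitz function $\zeta$ with

$$R\equiv r\zeta'+2\nu\zeta-\zeta^2-1+Y>0,\qquad \nu=rf'/f .$$

Put $x=\mu r^2$. Equation (1) gives $r\nu'\ge1-\nu^2-2x$, with $\nu(0)=1$. For $x\le3/2$ the function $1-2x/3$ is a subsolution, so $\nu\ge1-2x/3$ there.

Let $\beta=50x^2/(4+25x^2)$, so that $r\beta'=2\beta(2-\beta)$ and $x^2=0.16\,\beta/(2-\beta)$. We take $\zeta=1+2x/3-\beta$ up to its first zero, and $\zeta=0$ beyond. At $\beta=3/2$ we have $x^2=0.48$ and $1+2x/3<\beta$, so this zero has $1<\beta<3/2$.

Beyond the zero, $r^2w>16$, and $R=Y-1>0$. Before it, we have $x\ge0.4\beta$ and $x^2\le0.32\beta$, and (16) gives $Y\ge48\beta/(6+13\beta)$. Hence

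$$R\ge Y-4\beta+\beta^2+\tfrac83x\beta-\tfrac43x^2\ge\beta\Big[\frac{48}{6+13\beta}+2\beta-4.43\Big]>0,$$

because the first two terms in the bracket add up to at least $2\sqrt{96/13}-12/13>4.5$. The form is thus nonnegative, and it vanishes only for $k=0$ and $p=q\propto f$. Equation (5) gives the claim.

For the mode above, (16) holds if $\kappa\ge100\mu^2a^2+48\mu$, which at fixed $\mu$ does not depend on the size of the cloud. For $^{87}$Rb with a chemical potential of 500 Hz and $a=1\,\mu$m, a peak light shift of 240 kHz suffices.

Finally we compare with the stability of the 1D detuning sweep of [1], which has a real, bounded, odd coupling $\lambda(z)\not\equiv0$ and a detuning $\delta$. In the basis $\Phi_\pm=(\Phi_a\pm\Phi_b)/\sqrt2$, its light energy is, up to a constant,

$$\int\Big[\tfrac12\lambda(|\Phi_+|^2-|\Phi_-|^2)+\delta\,\mathrm{Re}\,\bar\Phi_+\Phi_-\Big].$$

The dressed state lies in the sector $\Phi_-(z)=\Phi_+(-z)$. For $\delta\le0$ the minimizer $\phi$ in this sector has $\phi_\pm>0$. By the Perron-Frobenius theorem it is the simple lowest eigenvector of $\mathcal L[\phi]$ in the sector. As above, it is then unique and continues smoothly through $\delta=0$. It tends to the initial condensate as $\delta\to-\infty$, so it is the branch that the sweep follows.

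Perturbations $\xi_1+i\xi_2$ in the opposite sector obey $\dot\xi_1=\mathcal L\xi_2$ and $\dot\xi_2=-\mathcal L_+\xi_1$, where $\mathcal L_+=\mathcal L+2g\phi\phi^T$. At $\delta=0$ we have $\mathcal L\ge0$ in this sector, with the single zero mode $v=(\phi_+,-\phi_-)$. Moreover $\langle v,\mathcal L_+v\rangle=2g\int(\phi_+^2-\phi_-^2)^2>0$, because $\phi_+=\phi_-$ would force $\lambda=0$. So $\mathcal L_+>0$ at $\delta=0$, and by continuity for small $\delta$.

On the other hand, $\langle v,\mathcal Lv\rangle=-2\delta\int\phi_+\phi_-$. A mode grows as $e^{\Gamma t}$ if $\mathcal L+\Gamma^2\mathcal L_+^{-1}$ has a zero eigenvalue. The lowest eigenvalue of this operator is continuous in $\Gamma$. It is positive for large $\Gamma$, since $\mathcal L_++\Gamma^2\mathcal L_+^{-1}\ge2\Gamma$ and $\mathcal L_+-\mathcal L$ is bounded. Testing with $v$, we find for every small $\delta>0$ a growing mode with

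$$\Gamma^2\ge\frac{2\delta\int\phi_+\phi_-}{\langle v,\mathcal L_+^{-1}v\rangle}>0. \tag{17}$$

The mechanism is that of the unstable $\pi$ state of a Bose Josephson junction [14]. A fast sweep may cross this window safely, but the time spent in it grows in proportion to $T$. By (6), our sweep has no such window.

In summary, phase-conjugate Raman beams connect the ground state of a condensate, to any accuracy, with every stationary state of the GPE. The slow part of the transfer runs entirely along ground states, and the tolerated imperfection does not shrink as the sweep is made longer. Every stationary state without nodal surfaces can moreover be stored, undeformed and paired with its conjugate, as an exactly dark ground state.

These results hold within the mean-field model (3), without spontaneous emission. The threshold (16) concerns the end point of the sweep; for the full path we prove that $\kappa_0$ and $T_0$ are finite but do not evaluate them. The optical synthesis of general three-dimensional modes is a separate problem, and an unstable target regains its instability once it is released.
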